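\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\I}{\mathcal{I}}

\title[Aggregation-diffusion systems with bounded kernels]{A short proof of well-posedness for aggregation-diffusion systems with bounded kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo, Salmaniw and Skrzeczkowski proved global well-posedness for aggregation-diffusion equations and systems with a bounded, possibly discontinuous kernel $K$, when the mass is small or when $K$ is symmetric and of bounded variation. We give a short proof of their theorems on weak, strong and classical solutions. We write $K$ as a smooth kernel plus a bounded remainder that is small in $L^2$. Existence then follows from one entropy inequality, common to both regimes. Uniqueness and Sobolev regularity follow from one $L^2$ inequality. The proof also needs fewer hypotheses: bounded variation is used only for classical solutions, the condition $\nabla K*K\in L^2$ is not used, and for $L^2$ data uniqueness holds among all weak solutions.
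\end{abstract}

\maketitle

\section{Introduction}

Populations of cells or animals that move at random and react to the density of their neighbours are commonly described by aggregation-diffusion equations \cite{PL,WS}. We study, on $\Rd$ with $d\ge1$, the scalar equation
\begin{equation}\label{eq:scalar}
\partial_t u=\nabla\cdot\big(D\nabla u+u\nabla(K*u)\big),\qquad u(0)=u_0,
\end{equation}
and the system for $n$ species
\begin{equation}\label{eq:system}
\partial_t u_i=\nabla\cdot\Big(D_i\nabla u_i+u_i\sum_{j=1}^n\nabla(K_{ij}*u_j)\Big),\qquad u_i(0)=u_{i0}.
\end{equation}
Here $D,D_i>0$ and $*$ is convolution in space. The model case in ecology is the top-hat kernel, a multiple of the indicator function of a ball. Its gradient is not a function and its Fourier transform changes sign.

Most of the literature avoids one of these two features. Twice differentiable kernels are treated in \cite{CGPS,GHLP}, and kernels with gradients in Lebesgue spaces in \cite{MMR}. For positive semidefinite kernels on the torus, weak solutions were constructed in \cite{JPZ}. J\"ungel, Nguyen and Sun \cite{JNS} recently proved uniqueness for data of finite entropy when such kernels are symmetric and bounded, among other cases. These results do not cover the top-hat kernel. It is covered by the theory of Carrillo, Salmaniw and Skrzeczkowski \cite{CSS}, and to our knowledge theirs is the only existing proof of that theory.

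The purpose of this paper is to give a simpler proof of the main results of \cite{CSS}, namely Theorems 2.1--2.4 and 4.1--4.4 in the numbering of the arXiv version. The proof of uniqueness there passes through estimates on $K*u$ obtained by testing with a double convolution, maximal regularity, an $H^1$ estimate, an Alikakos iteration, and a mixed local-nonlocal energy. Classical solutions further require a $W^{1,p}$ estimate. We obtain uniqueness first, directly from the $L^2$ energy, and deduce the Sobolev regularity from the same inequality. No result of \cite{CSS} is used. The ideas that we borrow are identified at the end of Section~\ref{sec:main}.

Section~\ref{sec:main} gives the hypotheses and the results for \eqref{eq:scalar}. These are proved in Section~\ref{sec:scalar}. Section~\ref{sec:system} treats the system.

\section{Main Results}\label{sec:main}

\subsection{Hypotheses}

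We write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\Rd)$, and $\jx=(1+|x|^2)^{1/2}$. Integrals without limits are over $\Rd$. We set $Q_T=(0,T)\times\Rd$ and $L^r_TX=L^r(0,T;X)$. The initial data always satisfy
\[
u_{i0}\ge0,\qquad m_i:=\int u_{i0}>0,\qquad \int u_{i0}\big(|\log u_{i0}|+\jx\big)<\infty .
\]
We use the following hypotheses, each for all $i,j=1,\dots,n$.
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=\textup{(A\arabic*)},itemsep=2pt]
\item\label{A1} $K_{ij}\in L^2\cap L^\infty$.
\item\label{A2} Small mass: $c_i:=D_i-\frac12\sum_{j}\big(m_i\norm{K_{ij}}_\infty+m_j\norm{K_{ji}}_\infty\big)>0$.
\item\label{A3} Symmetry: there are $\pi_i>0$ with $\pi_iK_{ij}(x)=\pi_jK_{ji}(-x)$.
\item\label{A4} $K_{ij}$ has compact support and $\nabla K_{ij}$ is a finite measure.
\end{enumerate}
For $n=1$ we drop the indices. Then \ref{A2} reads $m\norm K_\infty<D$, and \ref{A3} says that $K$ is even.

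The corresponding hypotheses of \cite{CSS} imply ours. There the data have finite entropy and second moment, and $K_{ij}\in L^1\cap L^\infty$. The small mass condition is \ref{A2}. For arbitrary mass the kernels are even and in detailed balance, which gives \ref{A3}. Both alternatives in the theorems on classical solutions include \ref{A4}.

\subsection{Statement of Main Results}

The notions of solution are those of \cite{CSS} and are recalled in Section~\ref{sec:prelim}. Below, $T>0$ is arbitrary.

\begin{theorem}[Global weak solution, small or arbitrary mass]\label{thm:weak}
Assume \ref{A1}, and either \ref{A2} or \ref{A3}. Then \eqref{eq:scalar} has a global weak solution $u\geq 0$. If $u_0\in L^p$ with $1\le p<\infty$, then $u\in L^\infty_TL^p$. If $u_0\in L^2$, then $\nabla u\in L^2(Q_T)$.
\end{theorem}

\begin{theorem}[Uniqueness and strong solution]\label{thm:strong}
Under the hypotheses of Theorem~\ref{thm:weak}, the weak solution is unique if $u_0\in L^2$. If $u_0\in L^\infty$ and $\nabla u_0\in L^2$, it is a global strong solution.
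\end{theorem}

\begin{theorem}[Classical solution]\label{thm:classical}
Assume the hypotheses of Theorem~\ref{thm:weak} and \ref{A4}. Let $u_0\in C^3(\Rd)\cap L^\infty$ and $\nabla u_0\in L^2$. Then the unique strong solution is a global classical solution and is strictly positive for $t>0$. It is also the only classical solution that is bounded on $Q_T$.
\end{theorem}

Several assumptions of \cite{CSS} are absent. Theorems~\ref{thm:weak} and~\ref{thm:strong} do not require $K\in BV$. Theorem~\ref{thm:strong} does not require $\nabla(K(-\,\cdot)*K)\in L^2$ or $K*u_0\in W^{2,p}$. Theorem~\ref{thm:classical} does not require $\nabla u_0\in L^p$ with $p>d+2$. Some condition at infinity is needed for uniqueness of classical solutions even when $K=0$; in \cite{CSS} uniqueness is proved among strong solutions.

We now explain the argument. Let
\[
\I[u]:=\int\frac{|\nabla u|^2}{u}=4\norm{\nabla\sqrt u}_2^2
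\]
be the Fisher information. Lemma~\ref{lem:drift} shows that, for every $\delta>0$,
\[
\norm{K*\nabla u}_\infty\le\delta\,\I[u]^{1/2}+C_\delta,\qquad
\norm{K*\nabla w}_\infty\le\delta\norm{\nabla w}_2+C_\delta\norm w_2 .
\]
The first bound holds for densities of bounded mass and entropy. For even kernels the free energy bounds the entropy, so the small mass argument applies to any mass. The second bound closes the $L^2$ estimate for the difference of two solutions. Comparing a solution with its own translates then gives its regularity.

We keep from \cite{CSS} the regularization and compactness scheme, the entropy estimate for small mass, the use of the free energy to control large values of $u$, and the $L^p$ estimate for a drift in $L^2_TL^\infty$. What we add is the splitting of the kernel behind the two bounds above, and the shorter route that it allows. The underlying devices are classical. Splitting a critical coefficient into a regular part and a small part appears in \cite{BK}, and gaining a small constant from an $L\log L$ bound in \cite{BHN}. Smoothing a density and its flux with one positive mollifier is as in \cite[Section~8.1]{AGS}. Regularity by translations is Nirenberg's method of difference quotients.

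\section{The Scalar Equation}\label{sec:scalar}

\subsection{Preliminaries}\label{sec:prelim}

We assume \ref{A1} from now on, and give the definitions for any $n$.

\begin{definition}[weak solution]\label{def:weak}
A weak solution on $Q_T$ is a vector of functions $u_i\ge0$ with $u_i\in L^\infty_TL^1$ and $\nabla\sqrt{u_i}\in L^2(Q_T)$ such that, for a.e.\ $t$ and in the sense of distributions,
\begin{equation}\label{eq:weak}
u_i(t)=u_{i0}+\nabla\cdot\int_0^tJ_i\diff s,\quad J_i:=D_i\nabla u_i+u_ib_i,\quad b_i:=\sum_jK_{ij}*\nabla u_j .
\end{equation}
\end{definition}

Since $\nabla u_i=2\sqrt{u_i}\,\nabla\sqrt{u_i}\in L^2_TL^1$, every weak solution has
\begin{equation}\label{eq:bJ}
b_i\in L^2_TL^\infty,\qquad J_i\in L^2_TL^1 .
\end{equation}
Testing with cut-off functions that tend to $1$ shows that the masses are conserved.

Definition~\ref{def:weak} is equivalent to \cite[Definition~3.1]{CSS}. The latter asks that $\partial_tu_i\in L^{4/3}_TW^{-1,q}$, that test functions in $L^4_TW^{1,q'}$ be allowed, and that the datum be attained in $W^{-1,q}$. There $q=\frac{2d}{2d-1}$ for $d\ne2$ and $q=\frac65$ for $d=2$. All three properties follow from \eqref{eq:weak} once $\nabla u_i,\,u_ib_i\in L^{4/3}_TL^q$. Each of these fields is $\sqrt{u_i}$ times a field in $L^2(Q_T)$. Moreover $\sqrt{u_i}\in L^4_TL^r$ with $\frac1r=\frac12-\frac1{2d}$, by the Gagliardo--Nirenberg inequality $\norm f_r^2\le C\norm f_2\norm{\nabla f}_2$. H\"older's inequality gives the claim for $q=\frac{2d}{2d-1}$, and interpolation with $L^2_TL^1$ gives it for every smaller $q\ge1$.

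\begin{definition}[strong and classical solutions]
A strong solution is a bounded weak solution with $\nabla u_i\in L^\infty_TL^2$, $\Delta u_i\in L^2(Q_T)$, and $u_i(t)\to u_{i0}$ in $L^2$ as $t\to0$. A classical solution is a pointwise solution with $u_i\in C^{1+\sigma/2,2+\sigma}_{\rm loc}([0,T]\times\Rd)$ for some $\sigma\in(0,1)$. A solution of any kind is global if it is one for every $T$.
\end{definition}

We use the mollifier $\omega_\eps=c\,\eps^{-d}e^{-\langle x/\eps\rangle}$, normalized to have integral $1$. It satisfies $|\partial^\alpha\omega_\eps|\le C_{\alpha,\eps}\,\omega_\eps$. Hence, if $f\in L^1$ is nonnegative and not zero,
\begin{equation}\label{eq:moll}
\omega_\eps*f>0,\qquad |\partial^\alpha(\omega_\eps*f)|\le C_{\alpha,\eps}\,\omega_\eps*f .
\end{equation}
We denote the heat potential by $PF(t)=\int_0^te^{(t-s)D\Delta}F(s)\diff s$, and set $\norm F_{p,\lambda}=\operatorname{ess\,sup}_{t<T}e^{-\lambda t}\norm{F(t)}_p$. The gradient of the heat kernel has $L^1$ norm $Ct^{-1/2}$, so
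\begin{equation}\label{eq:heat}
\norm{\nabla\cdot PF}_{p,\lambda}\le C(d,D)\,\lambda^{-1/2}\norm F_{p,\lambda},\qquad 1\le p\le\infty,\quad\lambda>0 .
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}[Bounds on the drift]\label{lem:drift}
Let $u\ge0$ have mass $m$ and $\sqrt u\in H^1$, and let $w\in H^1$. Then
\begin{equation}\label{eq:drift0}
\norm{\nabla u}_1\le(m\I[u])^{1/2},\qquad\norm{K*\nabla u}_\infty\le\norm K_\infty(m\I[u])^{1/2}.
\end{equation}
Moreover, for all $\delta,A>0$,
\begin{align}
\norm{K*\nabla u}_\infty&\le\delta\,\I[u]^{1/2}+C(K,\delta,A)\quad\text{if }\textstyle\int u(1+\log_+u)\le A,\label{eq:drift1}\\
\norm{K*\nabla w}_\infty&\le\delta\norm{\nabla w}_2+C(K,\delta)\norm w_2 .\label{eq:drift2}
\end{align}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:drift0} follow from the Cauchy--Schwarz and Young inequalities. Write $K=S+R$ with $S=\omega_r*K$. Then $\nabla S\in L^2\cap L^\infty$, $\norm R_\infty\le2\norm K_\infty$, and $\norm R_2\to0$ as $r\to0$. Since
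\[
K*\nabla w=R*\nabla w+\nabla S*w,
\]
we get \eqref{eq:drift2} as soon as $\norm R_2\le\delta$. For \eqref{eq:drift1}, we have $|\nabla S*u|\le A\norm{\nabla S}_\infty$. By Cauchy--Schwarz, and by separating $\{u\le\ell\}$ from $\{u>\ell\}$ for some $\ell>1$,
\[
|R*\nabla u|^2\le(R^2*u)\,\I[u]\le\Big(\ell\norm R_2^2+\frac{4A\norm K_\infty^2}{\log\ell}\Big)\I[u].
\]
Choose first $\ell$ large and then $r$ small, so that the bracket is at most $\delta^2$.
\end{proof}

\subsection{A priori estimates}

For $0<\eps\le1$ let $K^\eps=\omega_\eps*K$ and $u_0^\eps=\omega_\eps*u_0$. Solvability for smooth kernels is standard. We include a proof because it gives the bounds that justify the computations below.

\begin{lemma}[Regularized problem]\label{lem:reg}
Problem \eqref{eq:scalar} with kernel $K^\eps$ and datum $u_0^\eps$ has a global solution $u^\eps$ of mass $m$, smooth in $x$ and $C^1$ in $t$. On $Q_T$ it satisfies $u^\eps\ge C^{-1}u_0^\eps$ and $|\partial_tu^\eps|+|\partial_x^\alpha u^\eps|\le Cu_0^\eps$, where $C$ may depend on $\eps$, $\alpha$ and $T$.
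\end{lemma}

\begin{proof}
Put $h=u_0^\eps$. Let $v$ lie in the closed ball of radius $m$ in $C([0,T];L^1)$, and put $b=\nabla K^\eps*v$. The function $u=hg$ solves $\partial_tu=\nabla\cdot(D\nabla u+ub)$, $u(0)=h$, provided that
\[
\partial_tg=D\Delta g+\Big(b+2D\frac{\nabla h}h\Big)\cdot\nabla g+\frac{\nabla\cdot(D\nabla h+hb)}h\,g,\qquad g(0)=1 .
\]
By \eqref{eq:moll}, this linear equation has coefficients in $C([0,T];C_b^k)$ for every $k$. Picard iteration in Duhamel's formula gives a solution $g\in C^1([0,T];C_b^k)$ for every $k$, and $g\ge e^{-Ct}$ by the maximum principle. So $u$ obeys the stated bounds, has mass $m$, and lies in the same ball as $v$. For two inputs $v,\bar v$ we have $u-\bar u=\nabla\cdot P(ub-\bar u\bar b)$ and
\[
\norm{ub-\bar u\bar b}_1\le m\norm{\nabla K^\eps}_\infty\big(\norm{u-\bar u}_1+\norm{v-\bar v}_1\big).
\]
By \eqref{eq:heat}, the map $v\mapsto u$ is a contraction for $\norm\cdot_{1,\lambda}$ when $\lambda$ is large. Its fixed points for different $T$ agree by uniqueness, and they define $u^\eps$.
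\end{proof}

We combine the entropy and the first moment in one functional,
\[
E[u]:=\int u\,(\log u+\jx).
\]
The inequality $-u\log u\le su+e^{-s}$ with $s=\jx/2$ gives
\begin{equation}\label{eq:coercive}
E[u]\ge\int u\big(\log_+u+\tfrac12\jx\big)-C(d).
\end{equation}
By Jensen's inequality, $E[u_0^\eps]\le E[u_0]+C(d)\,m$.

\begin{lemma}[A priori estimate under \ref{A2} or \ref{A3}]\label{lem:apriori}
Assume \ref{A2} or \ref{A3}. For each $T$ there is $C$, independent of $\eps$, such that
\[
\sup_{t\le T}\int\jx\,u^\eps(t)+\int_0^T\I[u^\eps]\diff t\le C .
\]
\end{lemma}

\begin{proof}
Write $u=u^\eps$, $\I=\I[u]$, $b=K^\eps*\nabla u$ and $J=D\nabla u+ub$. By \eqref{eq:moll}, $\log u_0^\eps$ is Lipschitz, so Lemma~\ref{lem:reg} gives $|\log u|\le C_\eps\jx$. The integrands below are therefore dominated by $C_\eps\jx u_0^\eps\in L^1$, and we may differentiate and integrate by parts. Since $|\nabla\jx|\le1$,
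\begin{equation}\label{eq:entropy}
\ddt E[u]=-\int J\cdot\Big(\frac{\nabla u}u+\nabla\jx\Big)\le-D\I+D\sqrt{m\I}+\norm b_\infty\big(\sqrt{m\I}+m\big).
\end{equation}
We claim that, on $[0,T]$ and uniformly in $\eps$,
\begin{equation}\label{eq:claim}
\sqrt m\,\norm b_\infty\le\theta\sqrt{\I}+C\qquad\text{for some }\theta<D .
\end{equation}
Given this, \eqref{eq:entropy} becomes $\ddt E[u]\le-\frac12(D-\theta)\I+C$. Integrating and using \eqref{eq:coercive} proves the lemma.

To prove the claim, note that $\norm b_\infty\le\norm{K*\nabla u}_\infty$. Under \ref{A2}, \eqref{eq:drift0} gives \eqref{eq:claim} with $\theta=m\norm K_\infty$. Under \ref{A3} the kernel $K^\eps$ is even. As $J=u\nabla(D\log u+K^\eps*u)$,
\[
\ddt\Big(DE[u]+\frac12\int u\,K^\eps*u\Big)=-\int\frac{|J|^2}u-D\int J\cdot\nabla\jx\le\frac{D^2m}4 .
\]
Since $|\int u\,K^\eps*u|\le m^2\norm K_\infty$, we get $E[u]\le C$ on $[0,T]$. By \eqref{eq:coercive} we may apply \eqref{eq:drift1}, which gives \eqref{eq:claim} with $\theta=D/2$.
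\end{proof}

\subsection{Improved estimates}

The next lemma is linear. It holds for every weak solution, however constructed.

\begin{lemma}[$L^p$ estimates]\label{lem:Lp}
Let $u$ be a weak solution on $Q_T$, and let $\beta(t)=\norm{b(t)}_\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u_0\in L^p$ with $1<p<\infty$, then $u\in L^\infty_TL^p$. If $p=2$, then also $\nabla u\in L^2(Q_T)$.
\item If $u_0$ and $\beta$ are bounded, then $u\in L^\infty(Q_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\omega_\eps*u$ and $G=\omega_\eps*(ub)$. By \eqref{eq:weak} and \eqref{eq:bJ}, $v$ is absolutely continuous in time with values in every $W^{k,r}$. Since $u\ge0$,
\[
\partial_tv=\nabla\cdot(D\nabla v+G),\qquad|G|\le\beta v .
\]
By \eqref{eq:moll} we may test with $v^{p-1}$, which gives
\[
\frac1{p(p-1)}\ddt\int v^p=-\int v^{p-2}\nabla v\cdot(D\nabla v+G)\le-\frac D2\int v^{p-2}|\nabla v|^2+\frac{\beta^2}{2D}\int v^p .
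\]
Here $\beta\in L^2(0,T)$ and $\norm{v(0)}_p\le\norm{u_0}_p$. Gr\"onwall's lemma gives the bounds in (i) for $v$, uniformly in $\eps$, and hence for $u$.

For (ii), write $v=e^{tD\Delta}v(0)+\nabla\cdot PG$. By \eqref{eq:heat}, $\norm v_{\infty,\lambda}\le\norm{u_0}_\infty+\frac12\norm v_{\infty,\lambda}$ for some $\lambda$ independent of $\eps$. Since $v$ is bounded, $v\le2e^{\lambda T}\norm{u_0}_\infty$. Now let $\eps\to0$.
\end{proof}

\subsection{Existence of weak solutions (proof of Theorem~\ref{thm:weak})}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:apriori} and \eqref{eq:drift0}, $u^\eps$ is bounded in $L^2_TW^{1,1}$ and $b^\eps=K^\eps*\nabla u^\eps$ is bounded in $L^2_TL^\infty$. The fluxes are then bounded in $L^2_TL^1$, so $\partial_tu^\eps$ is bounded in $L^2_TH^{-d-1}$. On a ball $B$, the embedding $W^{1,1}(B)\subset L^1(B)$ is compact. By the Aubin--Lions lemma \cite[Corollary~4]{Simon}, $(u^\eps)$ is relatively compact in $L^2_TL^1(B)$. The mass outside $B$ is uniformly small for large $B$, by the moment bound. Thus, along a diagonal subsequence and for every $T$,
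\[
u^\eps\to u\ \text{ in }L^2_TL^1,\qquad b^\eps\to b\ \text{ weakly$^*$ in }L^2_TL^\infty .
\]
We may also assume that $u^\eps(t)\to u(t)$ in $L^1$ for a.e.\ $t$, so $u\ge0$ has mass $m$.

Since $\sqrt{u^\eps}\to\sqrt u$ in $L^2(Q_T)$, Lemma~\ref{lem:apriori} gives $\nabla\sqrt u\in L^2(Q_T)$. Since $K^\eps*u^\eps\to K*u$ in $L^2(Q_T)$, we have $b=\nabla(K*u)=K*\nabla u$. The two displayed limits are in dual spaces, so $u^\eps b^\eps\to ub$ weakly in $L^1(Q_T)$. Hence \eqref{eq:weak} passes to the limit. The remaining assertions are Lemma~\ref{lem:Lp}(i).
\end{proof}

\subsection{Uniqueness}

\begin{lemma}[$L^2$ stability]\label{lem:stab}
Let $u,v$ be weak solutions on $Q_T$ with data $u_0,v_0\in L^2$. Then $u,v\in C([0,T];L^2)$, and $w=u-v$ satisfies
\[
\sup_{t\le T}\norm{w(t)}_2^2+\norm{\nabla w}_{L^2(Q_T)}^2\le C\norm{u_0-v_0}_2^2 .
\]
The constant depends only on $K$, $D$, $T$, $\norm{K*\nabla u}_{L^2_TL^\infty}$ and $M:=\norm v_{L^\infty_TL^2}$.
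\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Lp}(i) and \eqref{eq:bJ}, both solutions lie in $L^2_TH^1$ and their fluxes lie in $L^2(Q_T)$. Their time derivatives are therefore in $L^2_TH^{-1}$. So they are continuous in $L^2$, and we may test the equation for $w$ with $w$. With $\beta=\norm{K*\nabla u}_\infty$,
\begin{align*}
\frac12\ddt\norm w_2^2+D\norm{\nabla w}_2^2&=-\int\big(w\,K*\nabla u+v\,K*\nabla w\big)\cdot\nabla w\\
&\le\big(\beta\norm w_2+M\norm{K*\nabla w}_\infty\big)\norm{\nabla w}_2 .
\end{align*}
Apply \eqref{eq:drift2} with $\delta=D/(2M)$, and then Young's inequality:
\begin{equation}\label{eq:stab}
\ddt\norm w_2^2+\frac D2\norm{\nabla w}_2^2\le C(1+\beta^2)\norm w_2^2 .
\end{equation}
Since $\beta\in L^2(0,T)$, Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Strong and classical solutions (proof of Theorems~\ref{thm:strong}--\ref{thm:classical})}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
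Uniqueness and continuity in $L^2$ are given by Lemma~\ref{lem:stab}. Now let $u_0\in L^\infty$ and $\nabla u_0\in L^2$, so that $u_0\in H^1$. For $z\in\Rd$, the translate $v(t,x)=u(t,x+z)$ is a weak solution, and $\norm{u_0-v_0}_2\le|z|\norm{\nabla u_0}_2$. The constant in Lemma~\ref{lem:stab} does not depend on $z$. Dividing by $|z|^2$ and letting $z\to0$ gives
\[
\nabla u\in L^\infty_TL^2,\qquad\nabla^2u\in L^2(Q_T).
\]
Finally, $\norm b_\infty\le\norm K_2\norm{\nabla u}_2$ is bounded in time, so $u$ is bounded by Lemma~\ref{lem:Lp}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Fix $\sigma\in(0,1)$. For noninteger $l>0$, let $\mathcal C^l$ be the parabolic H\"older space $C^{l/2,l}([0,T]\times\Rd)$. We use the classical estimates for the heat equation \cite[Chapter~IV]{LSU}, \cite[Section~5.1]{Lunardi}:
\[
P:L^\infty(Q_T)\to\mathcal C^{1+\sigma},\qquad P:\mathcal C^l\to\mathcal C^{l+2},\qquad e^{tD\Delta}:C_c^3(\Rd)\to\mathcal C^{2+\sigma}.
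\]
Consider the algebras $X_0=L^\infty(Q_T)$, $X_1=\mathcal C^\sigma$, $X_2=\mathcal C^{1+\sigma}$ and $X_3=\mathcal C^{2+\sigma}$. Both $P$ and $\nabla P$ map $X_k$ into $X_{k+1}$ for $k\le2$.

We know that $u\in X_0$. Suppose that $u$ lies in $X_k$ locally in $x$, for some $k\le2$. Then so does $b=(\nabla K)*u$, because $\nabla K$ is a finite measure with compact support. For $\chi\in C_c^\infty(\Rd)$, Duhamel's formula reads
\[
\chi u=e^{tD\Delta}(\chi u_0)+\nabla\cdot P\big(u(\chi b-2D\nabla\chi)\big)+P\big(u(D\Delta\chi-b\cdot\nabla\chi)\big).
\]
Hence $\chi u\in X_{k+1}$. After three steps $u$ lies locally in $X_3$, so it is classical.

The function $u\ge0$ solves $\partial_tu=D\Delta u+b\cdot\nabla u+(\nabla\cdot b)u$, whose coefficients are locally bounded. If $u(t_0,x_0)=0$ with $t_0>0$, the strong maximum principle gives $u=0$ for $t\le t_0$. This contradicts $m>0$.

If $v$ is another bounded classical solution, then $w=u-v$ satisfies $w=\nabla\cdot P\big(wb+v\,(\nabla K)*w\big)$. By \ref{A4} and \eqref{eq:heat}, $\norm w_{\infty,\lambda}\le C\lambda^{-1/2}\norm w_{\infty,\lambda}$ for all $\lambda>0$. So $w=0$.
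\end{proof}

\section{The General \texorpdfstring{$n$}{n}-Species System}\label{sec:system}

\begin{theorem}[Well-posedness of the $n$-species system]\label{thm:system}
Assume \ref{A1}, and either \ref{A2} or \ref{A3}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item System \eqref{eq:system} has a global weak solution. For each $i$, if $u_{i0}\in L^p$ with $1\le p<\infty$, then $u_i\in L^\infty_TL^p$; if $u_{i0}\in L^2$, then $\nabla u_i\in L^2(Q_T)$.
\item The weak solution is unique if $u_{i0}\in L^2$ for all $i$. It is a global strong solution if $u_{i0}\in L^\infty$ and $\nabla u_{i0}\in L^2$ for all $i$.
\item If, in the latter case, \ref{A4} holds and $u_{i0}\in C^3(\Rd)$ for all $i$, then the solution is classical and each $u_i$ is strictly positive for $t>0$. It is the only classical solution that is bounded on $Q_T$.
\end{enumerate}
\end{theorem}

The coupling matters only in the a priori estimate and in the stability estimate. We give both computations.

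\subsection{A priori estimates}

Mollify all kernels and data with $\omega_\eps$. The proof of Lemma~\ref{lem:reg} applies on the product of the balls of radii $m_i$, with $b_i=\sum_j\nabla K_{ij}^\eps*v_j$, because the $n$ linear problems are uncoupled. It gives a solution $(u_i^\eps)$ with the same bounds.

\begin{lemma}[A priori estimate for $n$ species]\label{lem:apriorisys}
Assume \ref{A2} or \ref{A3}. Then each $u_i^\eps$ satisfies the estimate of Lemma~\ref{lem:apriori}.
\end{lemma}

\begin{proof}
Write $u_i=u_i^\eps$, and let $b_i$, $J_i$ be the regularized drifts and fluxes. Put $y_i=(m_i\I[u_i])^{1/2}$ and $\beta_i=\norm{b_i}_\infty$. By \eqref{eq:drift0},
\[
\beta_i\le\sum_j\norm{K_{ij}*\nabla u_j}_\infty\le\sum_j\norm{K_{ij}}_\infty\,y_j .
\]
Inequality \eqref{eq:entropy} holds for each species. Multiplying it by $m_i$ and summing,
\begin{equation}\label{eq:entropysys}
\ddt\sum_im_iE[u_i]\le-\sum_iD_iy_i^2+\sum_im_i\beta_iy_i+C|y| .
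\end{equation}
Under \ref{A2},
\[
\sum_im_i\beta_iy_i\le\frac12\sum_{i,j}m_i\norm{K_{ij}}_\infty(y_i^2+y_j^2)=\sum_i(D_i-c_i)y_i^2 .
\]
Under \ref{A3}, which the kernels $K_{ij}^\eps$ inherit because $\omega_\eps$ is even,
\begin{multline*}
\ddt\sum_i\pi_i\Big(D_iE[u_i]+\frac12\sum_j\int u_i\,K_{ij}^\eps*u_j\Big)\\
=-\sum_i\pi_i\int\Big(\frac{|J_i|^2}{u_i}+D_iJ_i\cdot\nabla\jx\Big)\le\frac14\sum_i\pi_iD_i^2m_i .
\end{multline*}
The interaction integrals are bounded by $m_im_j\norm{K_{ij}}_\infty$, and each $E[u_i]$ is bounded below by \eqref{eq:coercive}. So each $E[u_i]$ is bounded above on $[0,T]$, and \eqref{eq:drift1} gives $\beta_i\le\delta|y|+C_\delta$ for every $\delta>0$.

In both cases the right-hand side of \eqref{eq:entropysys} is at most $-c|y|^2+C$, with $c>0$ and $C$ independent of $\eps$. Integrate and use \eqref{eq:coercive}.
\end{proof}

\begin{remark}
Condition \ref{A2} is the one stated in \cite[Theorem~4.1]{CSS}. The computation in \cite[Lemma~4.5]{CSS} leads instead to $D_i>\frac{m_i}2\sum_j(\norm{K_{ij}}_\infty+\norm{K_{ji}}_\infty)$. This condition is also sufficient: sum \eqref{eq:entropy} without the weights $m_i$.
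\end{remark}

\subsection{Existence, uniqueness and regularity (proof of Theorem~\ref{thm:system})}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
(i) By Lemma~\ref{lem:apriorisys}, the compactness argument for Theorem~\ref{thm:weak} applies to each $u_i^\eps$ and each product $u_i^\eps\,K_{ij}^\eps*\nabla u_j^\eps$. Lemma~\ref{lem:Lp} applies to each component, since its proof does not use the form of the drift.

(ii) Let $u,v$ be weak solutions with $L^2$ data, and let $w=u-v$. For vectors write $\norm w_2^2=\sum_i\norm{w_i}_2^2$. Put $D=\min_iD_i$, $M=\norm v_{L^\infty_TL^2}$ and $\beta=\max_i\norm{b_i}_\infty$, where $b_i$ are the drifts of $u$. Testing the equation for $w_i$ with $w_i$ and summing,
\[
\frac12\ddt\norm w_2^2+D\norm{\nabla w}_2^2\le\Big(\beta\norm w_2+M\sum_{i,j}\norm{K_{ij}*\nabla w_j}_\infty\Big)\norm{\nabla w}_2 .
\]
Applying \eqref{eq:drift2} to each $K_{ij}$ with $\delta=D/(2n^2M)$ gives \eqref{eq:stab}. So Lemma~\ref{lem:stab} holds for the system, and the solution is unique. For the more regular data, translating all components together gives $\nabla u_i\in L^\infty_TL^2$ and $\nabla^2u_i\in L^2(Q_T)$. Then each $b_i$ is bounded, and so is each $u_i$ by Lemma~\ref{lem:Lp}(ii).

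(iii) If all $u_j$ lie locally in $X_k$, then so does each $b_i=\sum_j(\nabla K_{ij})*u_j$. The three steps in the proof of Theorem~\ref{thm:classical} can therefore be taken for all components at once. Positivity follows for each component as before. So does uniqueness, with $\sum_i\norm{w_i}_{\infty,\lambda}$ in place of $\norm w_{\infty,\lambda}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem{BHN} P.~Biler, W.~Hebisch, and T.~Nadzieja. The Debye system: existence and large time behavior of solutions. \emph{Nonlinear Anal.}, 23:1189--1209, 1994.

\bibitem{BK} H.~Brezis and T.~Kato. Remarks on the Schr\"odinger operator with singular complex potentials. \emph{J. Math. Pures Appl.}, 58:137--151, 1979.

\bibitem{CGPS} J.~A. Carrillo, R.~S. Gvalani, G.~A. Pavliotis, and A.~Schlichting. Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus. \emph{Arch. Ration. Mech. Anal.}, 235:635--690, 2020.

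\bibitem{CSS} J.~A. Carrillo, Y.~Salmaniw, and J.~Skrzeczkowski. Well-posedness of aggregation-diffusion systems with irregular kernels. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 43:1201--1258, 2026. arXiv:2406.09227.

\bibitem{GHLP} V.~Giunta, T.~Hillen, M.~A. Lewis, and J.~R. Potts. Positivity and global existence for nonlocal advection-diffusion models of interacting populations. arXiv:2312.09692.

\bibitem{JNS} A.~J\"ungel, T.~T. Nguyen, and Z.~Sun. Weak--weak stability for multi-species nonlocal cross-diffusion systems with endpoint Lorentz kernels. arXiv:2611.28932, 2026.

\bibitem{JPZ} A.~J\"ungel, S.~Portisch, and A.~Zurek. Nonlocal cross-diffusion systems for multi-species populations and networks. \emph{Nonlinear Anal.}, 219:112800, 2022.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov, and N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

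\bibitem{Lunardi} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{MMR} J.~McCusker, J.~C. Meyer, and M.~L. Rajendran. A heterogeneous nonlocal advection--diffusion system. arXiv:2603.17749, 2026.

\bibitem{PL} J.~R. Potts and M.~A. Lewis. Spatial memory and taxis-driven pattern formation in model ecosystems. \emph{Bull. Math. Biol.}, 81:2725--2747, 2019.

\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.}, 146:65--96, 1987.

\bibitem{WS} H.~Wang and Y.~Salmaniw. Open problems in PDE models for knowledge-based animal movement via nonlocal perception and cognitive mapping. \emph{J. Math. Biol.}, 86:71, 2023.

\end{thebibliography}

\end{document}
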